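\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{anything}[section]
\newtheorem{Theorem}[dummy]{Theorem}
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem{Proposition}[dummy]{Proposition}
\newtheorem{Remark}[dummy]{Remark}
\newtheorem{ccote}[dummy]{}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\bbs}{{\mathbb S}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\shod}{\dot{\mathcal S}}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{On the cohomology ring of linkages in $\bbr^d$\\
{\small (Walker's problem for arbitrary graphs)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

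\begin{document}
\maketitle

\begin{abstract}
A linkage is a graph whose edges are bars of prescribed lengths. Walker's conjecture concerns linkages with one cycle. We treat any number of cycles, in $\bbr^d$ for every $d\geq2$. If the arms of a linkage are long compared with its bars, the mod~$2$ cohomology ring of its configuration space determines the skeleton of the graph, up to $2$-isomorphism, and the complex of short sets. For a large class of integer lengths, it determines the weighted graph up to $2$-isomorphism, and hence the space itself. We also compute the mod~$2$ Betti numbers of all series-parallel linkages.
\end{abstract}

\begin{center}
{\small MSC classes: 55R80, 70G40, 55N30, 05B35}
\end{center}

\section*{Introduction}

Let $G$ be a finite connected graph with a set $E$ of oriented edges. Multiple edges are allowed, but no edge joins a vertex to itself. For $\ell\in\bbr^E_{>0}$ and $d\geq2$, put
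$$
\cale_d(G,\ell)=\Big\{u\in(S^{d-1})^E \;\Big|\; \sum_{e\in C}\pm\ell_eu_e=0
\text{ for every cycle } C\Big\},
$$
the sign recording the direction in which $C$ runs through $e$. The pair $(G,\ell)$ is a {\it linkage} and its edges are {\it bars}. The points of $\cale_d(G,\ell)$ are its placements in $\bbr^d$, up to translation and with crossings allowed. The group $O(d)$ acts on this space. When $G$ is a cycle we get the space of polygons of \cite{FF}, which projects onto $S^{d-1}$ with fibre the chain space of \cite{FHS2}. When $d=2$ we get the product of a circle with the usual moduli space. We never assume that $\ell$ is generic. Cohomology has coefficients in $\kk=\bbz_2$ throughout.

A {\it $2$-isomorphism} between two graphs is a bijection of their edges under which cycles correspond to cycles. By Whitney's theorem \cite{Wh}, it matches the equations above once some edges are reoriented. Hence $\cale_d(G,\ell)$ depends only on the weighted graph up to $2$-isomorphism.

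The space $\cale_d(G,\ell)$ is the product of the spaces of the blocks of $G$. Suppose then that $G$ is {\it $2$-connected}: it has at least two bars, and any two bars lie on a common cycle. An {\it arm} is a maximal set of bars which lie on exactly the same cycles. A polygon has one arm. In a subdivision of a $3$-edge-connected graph, the arms are the subdivided edges. In each arm $a$ choose a longest bar $n_a$, its {\it pivot}, and let $N$ be the set of pivots. Contracting all other bars gives the {\it skeleton} of $G$. Its edges are the arms, and its cycles correspond to those of $G$.

Write $\ell(A)=\sum_{e\in A}\ell_e$. A set $L$ of bars is {\it long in} a cycle $C$ if $\ell(C\cap L)>\ell(C-L)$. The {\it complex of short sets} is
$$
\shod(G,\ell)=\{J\subset E-N\mid J\cup N\text{ is long in no cycle}\}.
$$
For a generic polygon this is the complex $\shod$ of \cite{FHS2}, which determines the chamber of $\ell$ up to permutation.

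Let $M=\max_e\ell_e$. The linkage is {\it flexible} if $\ell(a)\geq8M$ for every arm $a$. No condition is put on the skeleton. Our first aim is to show that the cohomology ring of such a linkage remembers the graph as well as the inequalities between the lengths.

\begin{thmA}
Let $d\geq2$ and let $(G,\ell)$, $(G',\ell')$ be $2$-connected flexible linkages. If the graded rings $H^*(\cale_d(G,\ell))$ and $H^*(\cale_d(G',\ell'))$ are isomorphic, then the skeletons of $G$ and $G'$ are $2$-isomorphic, and the complexes $\shod(G,\ell)$ and $\shod(G',\ell')$ are isomorphic.
\end{thmA}

The lengths themselves can be read off when the arms carry a ruler. Call a $2$-connected linkage {\it graduated} if no bar is shorter than $1$, every arm contains at least $8M$ bars of length $1$, and the greatest length in each arm occurs in it at least twice. A graduated linkage is flexible. A linkage made of unit bars is graduated as soon as each arm has eight bars.

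\begin{thmB}
Let $d\geq2$ and let $(G,\ell)$, $(G',\ell')$ be graduated linkages. If their cohomology rings are isomorphic, there is a $2$-isomorphism from $G$ to $G'$ which changes each length by less than $2$. If all lengths are integers, the following are equivalent:
\begin{enumerate}
\item $\cale_d(G,\ell)$ and $\cale_d(G',\ell')$ are $O(d)$-equivariantly homeomorphic.
\item The graded rings $H^*(\cale_d(G,\ell))$ and $H^*(\cale_d(G',\ell'))$ are isomorphic.
\item There is a length-preserving $2$-isomorphism from $G$ to $G'$.
\end{enumerate}
\end{thmB}

Our second aim is to compute Betti numbers. For chains, those found in \cite{FHS2} depend on $d$ only through a change of degrees. We determine the graphs for which this always happens. Here the lengths are arbitrary and $G$ need not be $2$-connected.

\begin{thmC}
The following properties of a connected graph $G$ are equivalent:
\begin{enumerate}
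\item $G$ has no $K_4$ minor.
\item For every $\ell$ there is a Laurent polynomial $p(s,t)$ such that, for all $d\geq2$, the Poincar\'e polynomial of $\cale_d(G,\ell)$ is $p(t^d,t)$.
\item For every $\ell$, the total Betti number of $\cale_d(G,\ell)$ is the same for all $d\geq2$.
\end{enumerate}
When they hold, $p$ is the product over the blocks of $G$ of the explicit polynomials of Theorem~\ref{T.betti}.
\end{thmC}

Walker \cite{Wa} conjectured that the cohomology ring of a planar polygon space determines the chamber of its lengths. This was proved in \cite{FHS1,Sz1}, and analogues were obtained for chains \cite{FHS2}, for polygons up to translation \cite{FF} and for moduli spaces in higher dimensions \cite{Sz2}. All these results concern a single cycle. Farber and Fromm \cite{FF} raise the general question of whether the topology of the configuration space of a mechanism determines its metric parameters. Theorems~A and~B answer it for flexible and for graduated linkages on arbitrary skeletons. Some hypothesis is unavoidable (see~\ref{C.hyp}), and for real lengths we do not obtain a complete classification (see~\ref{C.open}).

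Betti numbers were computed for one cycle in \cite{FS,FHS2}, and special families with several cycles were studied in \cite{Ho,KT}. We know of no earlier computation for all series-parallel linkages. Theorem~C is a homological form of a theorem of Belk and Connelly \cite{BC}: a graph has no $K_4$ minor if and only if all lengths realisable in some $\bbr^d$ are realisable in the plane.

The proofs are arranged as follows. Section~\ref{S.balls} develops a calculus for sheaves built from balls, and Section~\ref{S.betti} deduces Theorem~C from it. In Section~\ref{S.cables} we replace bars by cables in order to study the ideal of relations between the classes of the bars. Unlike the ideal in \cite{FHS2}, it is not generated by monomials in general, so Gubeladze's theorem \cite{Gu} does not apply. We show that it is nevertheless invariant under a large torus. For flexible linkages, each cycle can be isolated inside this ideal (Section~\ref{S.flex}). Theorems~A and~B then follow in Section~\ref{S.proof} from the conjugacy of maximal tori, a tool used for monoid algebras in \cite[Chapter~5]{BG}.

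\section{Balls in $\bbr^d$}\label{S.balls}

We work in the bounded derived category of sheaves of $\kk$-vector spaces on $\bbr^d$ \cite{KS1}. It has two products, both obtained from $F\boxtimes F'$. The tensor product $F\otimes F'$ is the restriction to the diagonal. The convolution $F*F'$ is the direct image with proper supports under addition.

Let $D_r$ be the closed ball of radius $r$ about $0$ if $r\geq0$, and the open ball of radius $-r$ if $r<0$. Put $B_r=\kk_{D_r}$ in the first case and $B_r=\kk_{D_r}[d]$ in the second. Kashiwara and Schapira \cite[\S2]{KS2} show that
$$
B_r*B_s\approx B_{r+s}\qquad(r,s\in\bbr).
$$
In particular, convolution by $B_r$ is an equivalence of categories.

Give the group $\Theta=\bbz\times\bbr$ the lexicographic order, and let $\iota=(1,0)$. For $\alpha=(j,r)$ put $P_\alpha=B_r[-jd]$ and $j(\alpha)=j$. Define a second operation on $\Theta$ by
\begin{equation}\label{wedge}
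(j,r)\wedge(j',r')=
\begin{cases}
(j+j',\min(r,r')) & \text{if } r+r'\geq0,\\
(j+j'-1,\max(r,r')) & \text{if } r+r'<0.
\end{cases}
\end{equation}

\begin{Lemma}\label{L.hom}
\begin{enumerate}
\item One has $P_\alpha*P_\beta\approx P_{\alpha+\beta}$ and $P_\alpha\otimes P_\beta\approx P_{\alpha\wedge\beta}$. In each variable, the operations $+$ and $\wedge$ are non-decreasing and commute with translation by $\iota$.
\item $\Hom(P_\alpha,P_\beta[i])=0$ unless $d$ divides $i$. The group $\Hom(P_\alpha,P_\beta)$ is $\kk$ if $\alpha-\iota<\beta\leq\alpha$, and is zero otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
The intersection $D_r\cap D_{r'}$ is $D_{\min(r,r')}$ if $r+r'\geq0$, and $D_{\max(r,r')}$ otherwise. The larger ball is closed in the first case and open in the second, which gives the shifts in~\eqref{wedge}. For fixed $j$ and $s$, the element $(j,r)\wedge(0,s)$ is non-decreasing in $r$ and lies between $(j-1,s)$ and $(j,s)$. This proves~(a).

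By convolution we may assume in (b) that $\alpha=0$, so that $P_\alpha=\kk_{\{0\}}$. The local cohomology $H^*_{\{0\}}(B_s)$ is one-dimensional. It lies in degree $0$ if $s\leq0$, and in degree $d$ if $s>0$.
\end{proof}

For $\beta\leq\alpha$, let $\chi_{\beta,\alpha}\colon P_\alpha\to P_\beta$ be the non-zero morphism if there is one, and zero otherwise.

\begin{Lemma}\label{L.chi}
\begin{enumerate}
\item If $\gamma\leq\beta\leq\alpha$, then $\chi_{\gamma,\beta}\,\chi_{\beta,\alpha}=\chi_{\gamma,\alpha}$.
\item For every $\gamma$, convolution and tensor product by $P_\gamma$ send $\chi_{\beta,\alpha}$ to $\chi_{\beta+\gamma,\alpha+\gamma}$ and to $\chi_{\beta\wedge\gamma,\alpha\wedge\gamma}$ respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
The claim about convolution holds because it is an equivalence. Call the interval $h\iota\leq\alpha<(h+1)\iota$ the $h$-th {\it level}. On it, $P_\alpha=\kk_D[-hd]$. As $\alpha$ decreases, $D$ runs through the open balls of growing radius, then through the closed balls of shrinking radius, ending with $\{0\}$. So if $\beta\leq\alpha$ lie in one level, there is a morphism of sheaves which is the identity on the intersection of the two balls. It must be $\chi_{\beta,\alpha}$.

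In (a) we may assume that $\alpha=0$. The only non-trivial case is $-\iota<\gamma\leq\beta<0$. Then $\chi_{\gamma,\beta}$ is an isomorphism near the origin, hence on local cohomology there.

It remains to treat the tensor product. If $\beta\leq\alpha-\iota$, both morphisms vanish by Lemma~\ref{L.hom}. Otherwise, by (a), it suffices to consider two cases. If $\alpha$ and $\beta$ lie in one level, the product is non-zero at the origin. The other case is $\alpha=h\iota$ and $\alpha-\iota<\beta<\alpha$, where $\chi_{\beta,\alpha}$ is the generator of a local cohomology group at the origin. It stays non-zero on every ball other than $\{0\}$. For the ball $\{0\}$ one has $\beta\wedge\gamma=\alpha\wedge\gamma-\iota$, and both morphisms vanish.
\end{proof}

For $\beta\leq\alpha$, let $Q(\beta,\alpha)$ be the cone of $\chi_{\beta,\alpha}$. The next result says that sums of such cones are stable under both products. It resembles the K\"unneth formula for barcodes \cite{PSS}.

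\begin{Proposition}\label{P.product}
Let $d\geq2$. Let $(\circledast,\circ)$ be either $(*,+)$ or $(\otimes,\wedge)$. Let $\lambda$ be the smaller and $\mu$ the larger of $\alpha\circ\beta'$ and $\beta\circ\alpha'$. Then
$$
Q(\beta,\alpha)\circledast Q(\beta',\alpha')\approx
Q(\beta\circ\beta',\lambda)\oplus Q(\mu,\alpha\circ\alpha')[1].
$$
\end{Proposition}

\begin{proof}
Put $\sigma=\beta\circ\beta'$ and $\tau=\alpha\circ\alpha'$, so that $\sigma\leq\lambda\leq\mu\leq\tau$. The external product of two cones is the total complex of a square. By Lemma~\ref{L.chi}, our product therefore has a three-step filtration whose connecting morphisms are
$$
P_\tau\xrightarrow{\ f\ }P_\mu\oplus P_\lambda\xrightarrow{\ g\ }P_\sigma,
\qquad f=(\chi_{\mu,\tau},\chi_{\lambda,\tau}),\quad g=(\chi_{\sigma,\mu},\chi_{\sigma,\lambda}).
$$
This means that it is the cone of a morphism $P_\tau[1]\to{\rm Cone}(g)$ lifting $f[1]$. Such a lift is unique, because $\Hom(P_\tau[1],P_\sigma)=0$ by Lemma~\ref{L.hom}. This is where $d\geq2$ is used.

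Apply to the middle term the automorphism $1+\chi_{\lambda,\mu}$. As we work mod~$2$, it changes $f$ into $(\chi_{\mu,\tau},0)$ and $g$ into $(0,\chi_{\sigma,\lambda})$. Then ${\rm Cone}(g)=P_\mu[1]\oplus Q(\sigma,\lambda)$, and the unique lift is $(\chi_{\mu,\tau}[1],0)$.
\end{proof}

\section{The Betti numbers of series-parallel linkages}\label{S.betti}

A {\it series-parallel} linkage has two terminal vertices and is built from single bars by two operations. A composition in series glues the second terminal of one linkage to the first terminal of another. A composition in parallel glues both terminals. Each block of a graph without $K_4$ minor can be obtained in this way \cite{Du}.

To such a construction we attach a {\it barcode}, which is a multiset of triples $(\beta,\alpha,m)\in\Theta\times\Theta\times\bbz$ with $\beta\leq\alpha$. It does not involve $d$.
\begin{itemize}
\item A bar of length $r$ has the single triple $((0,r),(1,-r),0)$.
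\item In a composition, each pair of triples $(\beta,\alpha,m)$, $(\beta',\alpha',m')$, one from each factor, produces the two triples
\begin{gather*}
\big(\beta\circ\beta',\ \min(\alpha\circ\beta',\beta\circ\alpha'),\ m+m'\big),\\
\big(\max(\alpha\circ\beta',\beta\circ\alpha'),\ \alpha\circ\alpha',\ m+m'+1\big).
\end{gather*}
Here $\circ$ is $+$ in series and $\wedge$ in parallel.
\end{itemize}

\begin{Theorem}\label{T.betti}
Let $(G,\ell)$ be a series-parallel linkage and let $d\geq2$. The Poincar\'e polynomial of $\cale_d(G,\ell)$ is $p(t^d,t)$, where
$$
p(s,t)=\sum\big(s^{j(\beta)}t^{-m}+s^{j(\alpha)}t^{-m-1}\big),
$$
summed over the triples $(\beta,\alpha,m)$ of the barcode with $j(\beta)<j(\alpha)$.
\end{Theorem}

\begin{proof}
Let $\rho\colon\cale_d(G,\ell)\to\bbr^d$ give the vector from the first terminal to the second, and put $\calf=R\rho_*\kk$. For a bar of length $r$, this is the constant sheaf on a sphere. It is the cokernel of $\kk_{D_{-r}}\to\kk_{D_r}$, so it equals $Q((0,r),(1,-r))$.

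In series, the configuration spaces are multiplied and the maps $\rho$ are added. In parallel, one takes their fibre product over $\bbr^d$. By the K\"unneth formula and proper base change, the two operations give the convolution and the tensor product of the complexes $\calf$. Proposition~\ref{P.product} now shows by induction that
$$
\calf\approx\bigoplus Q(\beta,\alpha)[m],
$$
summed over the barcode.

The space $H^*_c(\bbr^d;P_\alpha)$ is one-dimensional and lies in degree $j(\alpha)d$. If $j(\beta)<j(\alpha)$, then $\chi_{\beta,\alpha}$ induces zero on it for reasons of degree. If $j(\beta)=j(\alpha)$, it induces an isomorphism. Indeed, convolution reduces us to $\alpha=0$, and the local cohomology of an open ball at its centre maps isomorphically to its cohomology with compact supports. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Theorem~\ref{T.betti}, applied to the blocks, shows that (a) implies (b). Setting $t=1$ shows that (b) implies (c).

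For the last implication we follow \cite{BC}. If $G$ has a $K_4$ minor, its vertices can be divided into four connected sets, any two of which are joined by an edge. Send these sets to the vertices of a regular tetrahedron. The resulting lengths, some of which are zero, cannot be realised in the plane. By compactness, this stays true after a small displacement of the vertices which makes all lengths positive. Then $\cale_2(G,\ell)$ is empty and $\cale_3(G,\ell)$ is not.
\end{proof}

\begin{Remark}\rm
Two unit bars in series have the triples $((0,2),(1,0),0)$ and $((1,0),(2,-2),1)$. Putting $n$ copies in parallel gives the equilateral linkage on $K_{2,n}$. Its Poincar\'e polynomial is
$$
(1+t^{d-1})^n+\big((1+t^{d-2})^n-1\big)(t+t^d).
$$
For $n=d=2$ this is $(1+t)(1+4t)$. This agrees with the moduli space of the rhombus, which consists of three circles meeting pairwise in one point.
\end{Remark}

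\section{Linkages with cables}\label{S.cables}

From now on $G$ is $2$-connected, and we write $\cale=\cale_d(G,\ell)$. If every cycle through a bar $e$ contains another bar $e'$, then $\{e,e'\}$ is an edge cut. This has two consequences. First, for distinct arms $a$ and $b$, some cycle contains $a$ but not $b$. Second, the bars can be oriented so that every cycle runs through all the bars of an arm in the same direction. We fix such an orientation. The equations of $\cale$ then involve an arm $a$ only through $w_a=\sum_{e\in a}\ell_eu_e$.

Let $\bbs=(S^{d-1})^E$. Its cohomology ring $\Lambda$ is the exterior algebra on $V=H^{d-1}(\bbs)$, which has a basis $X_e$, $e\in E$. For a set $L$ of bars put $X_L=\prod_{e\in L}X_e$. We study the ideal
$$
I=\ker\big(\Lambda\to H^*(\cale)\big).
$$
Let $\partial$ be the derivation of $\Lambda$ with $\partial X_e=1$ for all $e$.

\begin{Lemma}\label{L.der}
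One has $\partial I\subset I$.
\end{Lemma}

\begin{proof}
Reflections in hyperplanes define a map $\bbr P^{d-1}\times\bbs\to\bbs$, which sends $\bbr P^{d-1}\times\cale$ into $\cale$. The orbit map $\bbr P^{d-1}\to S^{d-1}$ has degree one mod~$2$. Hence $X_e$ pulls back to $X_e+z$, where $z$ is the top class of $\bbr P^{d-1}$. As $z^2=0$, each $f\in\Lambda$ pulls back to $f+z\,\partial f$.
\end{proof}

For $R\subset E$, define $\cale(R)$ by the same equations as $\cale$, with $|u_e|=1$ for $e\in R$ and $|u_e|\leq1$ for $e\notin R$. Thus the bars of $R$ are rigid and the others have become cables. The subalgebra $\Lambda_R$ generated by the $X_e$, $e\in R$, maps to $H^*(\cale(R))$. For each arm $a$ put
$$
Y_a=X_{n_a},\qquad Z_i=X_i+Y_a\quad(i\in a,\ i\neq n_a).
$$
The following lemma takes the place of the comparison in \cite{FHS2} between a chain space and the manifold which it bounds.

\begin{Lemma}\label{L.slack}
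Let $N\subset R$, let $i\in R-N$, and let $f,g\in\Lambda_{R-i}$. If $f+Z_ig$ vanishes on $\cale(R)$, then $f$ vanishes on $\cale(R-i)$.
\end{Lemma}

\begin{proof}
Let $n$ be the pivot of the arm of $i$, so that $\ell_n\geq\ell_i$. The equations involve $u_n$ and $u_i$ only through $w=\ell_nu_n+\ell_iu_i$. Let $\calt\subset\cale(R-i)$ be the subspace on which $u_i$ is a multiple of $u_n$.

Consider the map which forgets $u_n$ and $u_i$ but remembers $w$. On $\cale(R-i)$, a non-empty fibre is $\{u_n\in S^{d-1}\mid |w-\ell_nu_n|\leq\ell_i\}$. If $w\neq0$, this is a cap centred at $w/|w|$ and different from the whole sphere, and it meets $\calt$ exactly in its centre. If $w=0$, then $\ell_n=\ell_i$ and the fibre lies in $\calt$. By proper base change, $H^*(\cale(R-i))\to H^*(\calt)$ is an isomorphism.

Let $\hat\calt\to\calt$ be the bundle of unit vectors $v$ orthogonal to $u_n$. It is pulled back from the unit tangent bundle of $S^{d-1}$, whose Euler class vanishes mod~$2$. So $H^*(\calt)\to H^*(\hat\calt)$ is injective.

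On $\calt$ we have $w=ru_n$ with $\ell_n-\ell_i\leq r\leq\ell_n+\ell_i$. The triangle with sides $\ell_n,\ell_i,r$ provides angles $\theta,\theta'\in[0,\pi]$, continuous in $r$, such that the unit vectors
$$
\hat u_n=\cos\theta\,u_n+\sin\theta\,v,\qquad
\hat u_i=\cos\theta'\,u_n-\sin\theta'\,v
$$
satisfy $\ell_n\hat u_n+\ell_i\hat u_i=w$. (For $r=0$ both angles are $\pi/2$.) Keeping the other coordinates, we get a map $\hat\calt\to\cale(R)$. Shrinking the angles shows that $\hat u_n$ and $\hat u_i$ are both homotopic to $u_n$. The map therefore pulls $Z_i$ back to $0$ and $f$ back to $f$. Hence $f$ vanishes on $\hat\calt$, on $\calt$, and on $\cale(R-i)$.
\end{proof}

Note that $\cale\subset\cale(R)$. Using the lemma repeatedly with $g=0$ gives
\begin{equation}\label{detect}
I\cap\Lambda_R=\ker\big(\Lambda_R\to H^*(\cale(R))\big)\qquad\text{whenever } N\subset R.
\end{equation}
With $R=E$, the lemma shows that $I$ is homogeneous in each variable $Z_i$.

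Let $W\subset V$ be spanned by the sums $Y_a+Y_b$, and let $Z_*$ be one of the $Y_a$. Then $V$ is the direct sum of $W$ and of the lines spanned by $Z_*$ and the $Z_i$. In these coordinates, $\partial$ is the derivative with respect to $Z_*$. Lemma~\ref{L.der} therefore gives
\begin{equation}\label{decomp}
I=\bigoplus_{J\subset E-N}\big(Z_JI_J\oplus Z_*Z_JI_J\big),
\qquad I_J=\{\omega\in\Lambda(W)\mid Z_J\omega\in I\},
\end{equation}
where $Z_J=\prod_{i\in J}Z_i$. Each $I_J$ is a homogeneous ideal of the exterior algebra $\Lambda(W)$.

For a cycle $C$, let $W_C\subset W$ be spanned by the $Y_a+Y_b$ with $a,b\subset C$. The element $\omega_C=\partial\prod_{a\subset C}Y_a$ generates the top exterior power of $W_C$.

A set $R\subset E$ is {\it critical for $C$} if it is long in $C$, is long in no other cycle, and ceases to be long in $C$ when any bar of $R\cap C$ is removed. When discussing one cycle $C$, we reorient its arms so that it runs forwards through each bar. This does not change the classes $X_e$.

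\begin{Lemma}\label{L.close}
A point $u\in(S^{d-1})^R$ extends to a point of $\cale(R)$ in each of the following cases.
\begin{enumerate}
\item $R$ is long in no cycle.
\item $R$ is critical for $C$, and $u_{e_0}=-u_{e_1}$ for two bars $e_0,e_1\in R\cap C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We must show that a compact convex set meets the linear subspace defined by the cycle equations. The orthogonal complement of this subspace consists of the circulations $c=(c_e)$ on $G$ with values in $\bbr^d$. By separation, it suffices to prove, for each such $c$, that
$$
\sum_{e\in R}\ell_e\langle c_e,u_e\rangle\leq\Psi(c):=\sum_{e\notin R}\ell_e|c_e|.
$$
In case (a), the left side is at most $\Phi(c)=\sum_{e\in R}\ell_e|c_e|$. In case (b), with $\kappa=\min(\ell_{e_0},\ell_{e_1})$, it is at most
$$
\Phi(c)=\sum_{e\in R}\ell_e|c_e|-\kappa|c_{e_0}|-\kappa|c_{e_1}|+\kappa|c_{e_0}-c_{e_1}|.
$$
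In both cases $\Phi$ is a non-negative combination of norms.

The norm of a vector is a fixed multiple of the average length of its projections on lines. So it suffices to prove $\Phi\leq\Psi$ for real circulations. A real circulation is a positive combination of directed cycles which agree with it in sign on every edge. On such a combination $\Psi$ is additive and $\Phi$ is subadditive. We are thus reduced to a single cycle $C'$.

If $R$ is not long in $C'$, then $\Phi(C')\leq\ell(C'\cap R)\leq\Psi(C')$. Otherwise we are in case (b) with $C'=C$. The required inequality is then $\ell(C\cap R)-2\kappa\leq\ell(C-R)$, which holds since $R$ is critical.
\end{proof}

\begin{Proposition}\label{P.ideals}
Let $J\subset E-N$ and let $C$ be a cycle.
\begin{enumerate}
\item If $J\cup N$ is long in $C$, then $\omega_C\in I_J$.
\item $I_J=0$ if and only if $J\in\shod(G,\ell)$.
\item If $J\subset C$ and $J\cup N$ is critical for $C$, then $I_J$ is generated by $\omega_C$.
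\end{enumerate}
\end{Proposition}

\begin{proof}
Put $R=J\cup N$ and $L=R\cap C$. Then $X_L=Z_{J\cap C}\prod_{a\subset C}Y_a$, so that $\partial X_L=Z_{J\cap C}\,\omega_C$. If $R$ is long in $C$, the bars of $L$ cannot all point in the same direction. Thus $\cale\to(S^{d-1})^L$ is not onto, and $X_L\in I$. Lemma~\ref{L.der} now gives (a), and with it one half of (b).

Let $\Sigma$ be the image of the projection $\cale(R)\to(S^{d-1})^R$. The fibres are convex, so $H^*(\Sigma)\approx H^*(\cale(R))$ by the Vietoris--Begle theorem. By~\eqref{detect}, the ideal $I\cap\Lambda_R$ consists of the classes which vanish on $\Sigma$. If $J\in\shod(G,\ell)$, then $\Sigma$ is the whole product by Lemma~\ref{L.close}(a). This proves (b).

For (c), fix $e_0\in L$. By Lemma~\ref{L.close}(b), the complement of $\Sigma$ lies in
$$
O=\{u\in(S^{d-1})^R\mid u_e\neq-u_{e_0}\text{ for all }e\in L\}.
$$
So every class vanishing on $\Sigma$ comes from $H^*_c(O)$. The set $O$ is a tubular neighbourhood of the submanifold on which all the $u_e$, $e\in L$, are equal. The ring $\Lambda_R$ maps onto the cohomology of this submanifold. By the Thom isomorphism, the image of $H_c^*(O)$ is therefore the ideal generated by its dual class
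$$
\prod_{e\in L-e_0}(X_e+X_{e_0})=\partial X_L=Z_J\omega_C.
$$
Hence every $\omega\in I_J$ is a multiple of $\omega_C$. The converse follows from (a).
\end{proof}

\section{Flexible linkages}\label{S.flex}

In this section $(G,\ell)$ is flexible.

\begin{Lemma}\label{L.degone}
The restriction $V\to H^{d-1}(\cale)$ is an isomorphism.
\end{Lemma}

\begin{proof}
If $|J|\leq1$, then $J\cup N$ has at most two bars in each arm, so $J\in\shod(G,\ell)$. By~\eqref{decomp} and Proposition~\ref{P.ideals}(b), the restriction is injective. It remains to show that $\dim H^{d-1}(\cale)\leq|E|$.

Let $U$ be the vector space of the families $(w_a)$ which satisfy the cycle equations. Let $\calf_a$ be the convolution of the constant sheaves on the spheres of radii $\ell_e$, $e\in a$. As in the proof of Theorem~\ref{T.betti},
$$
H^*(\cale)=H_c^*\Big(U;\bigotimes_aw_a^*\calf_a\Big).
$$
The constant sheaf on a sphere of radius $r$ is an extension of $B_{-r}[1-d]$ by $B_r$. So the coefficients are an iterated extension of the complexes
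$$
\Big(\bigotimes_aw_a^*B_{r_a}\Big)\big[-(d-1)|J|\big],\qquad r_a=\ell(a)-2\ell(J\cap a),
$$
one for each $J\subset E$.

If all $r_a\geq0$, this complex is a shift of the constant sheaf on a non-empty compact convex set. It contributes one dimension, in degree $(d-1)|J|$. Suppose instead that $\nu\geq1$ of the $r_a$ are negative. Each of these $\nu$ arms contains at least five bars of $J$, by flexibility. The complex is a sheaf placed in degree
$$
(d-1)|J|-d\nu\geq(4d-5)\nu>d-1,
$$
and contributes nothing in degree $d-1$. Only the sets with $|J|=1$ remain.
\end{proof}

The {\it excess} of $L$ in a set $A$ of bars is $\ell(A\cap L)-\ell(A-L)$. Thus $L$ is long in a cycle exactly when its excess there is positive.

\begin{Lemma}\label{L.runs}
Let $a_1,\dots,a_k$ be the arms of a cycle $C$, in their cyclic order in the skeleton. Let $N\cap C\subset L\subset C$. Suppose that, for each $j$, the excess of $L$ in $a_1\cup\dots\cup a_j$ lies in $(0,2M]$. Then $L\cup N$ is long in no cycle other than $C$.
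\end{Lemma}

\begin{proof}
In any run of cyclically consecutive arms of $C$, the excess is at most $4M$. In an arm outside $C$, the excess of $L\cup N$ is at most $-6M$. Another cycle of the skeleton follows $C$ along $q\geq0$ runs, and has at least $\max(q,1)$ arms outside $C$. The total excess in it is negative.
\end{proof}

In each arm $a$, choose a longest bar $m_a$ of $a-n_a$.

\begin{Lemma}\label{L.critical}
For every cycle $C$ there is a set $J\subset C-N$, containing $m_a$ for all $a\subset C$, such that $J\cup N$ is critical for $C$.
\end{Lemma}

\begin{proof}
We build a set $L$ as in Lemma~\ref{L.runs}, treating the arms of $C$ in order. In the arm $a$, first put $n_a$ and $m_a$ into $L$. The total excess in the arms treated so far, $a$ included, is then at most $2M+4M-8M<0$. Add bars of $a$ one at a time until it becomes positive. It is then at most $2M$.

The excess in each arm is greater than $-2M$, so $\ell(L\cap a)>3M$. The bars of $L\cap a$ other than $n_a$ and $m_a$ thus have total length greater than $M$.

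Now remove from $L$, one at a time, bars other than the $n_a$ and $m_a$, for as long as this can be done with $L$ remaining long in $C$. The total length removed is less than $M$. So each arm keeps a third bar, which cannot be removed and is no longer than $n_a$ or $m_a$. Hence no bar at all can be removed. By Lemma~\ref{L.runs}, the set $J=L-N$ has the required properties.
\end{proof}

\section{Proof of Theorems A and B}\label{S.proof}

We extend the scalars in $\Lambda$ to an algebraic closure $\bar\kk$ of $\kk$. Let $\Gamma\subset GL(V)$ be the algebraic group of the linear maps which preserve $I$. By~\eqref{decomp}, it contains the torus $T_0$ which multiplies the $Z_i$, the element $Z_*$ and the subspace $W$ by independent scalars. Choose a maximal torus $T$ of $\Gamma$ containing $T_0$. As $T$ commutes with $T_0$, the lines spanned by $Z_*$ and by the $Z_i$ are weight spaces of $T$. The remaining weight spaces decompose $W$.

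\begin{Lemma}\label{L.weights}
If $(G,\ell)$ is flexible, no weight space of $T$ in $W$ is a line.
\end{Lemma}

\begin{proof}
The torus $T$ preserves every ideal $I_J$. By Lemma~\ref{L.critical} and Proposition~\ref{P.ideals}(c), it preserves the ideal generated by $\omega_C$, for every cycle $C$. It therefore preserves $W_C=\{w\in W\mid w\,\omega_C=0\}$.

Suppose that $y=\sum y_aY_a$ spans a weight space in $W$. Let $f$ be the linear form on $W$ which is $1$ on $y$ and zero on the other weight spaces. For each cycle $C$, either $y\in W_C$ or $f$ vanishes on $W_C$.

We may regard $f$ as a function on the arms, defined up to a constant. Since $\sum y_a=0$ and $\sum y_af(a)=1$, there are arms $a,b$ with $y_ay_b\neq0$ and $f(a)\neq f(b)$. If a cycle $C$ misses $a$ or $b$, then $y\notin W_C$, so $f$ is constant on $C$.

Choose a cycle $C_0$ through $a$ and $b$, and a cycle $C_1$ through $a$ but not $b$. By strong circuit elimination \cite[\S1.4]{Ox}, there is a cycle $C_2\subset C_0\cup C_1$ through $b$ but not $a$. It cannot be properly contained in $C_0$, so it shares an arm with $C_1$. As $f$ is constant on $C_1$ and on $C_2$, we get $f(a)=f(b)$, a contradiction.
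\end{proof}

\begin{proof}[Proof of Theorem~A]
Primes refer to $(G',\ell')$. By Lemma~\ref{L.degone}, the ring isomorphism restricts to a linear isomorphism $\phi\colon V\to V'$ with $\phi(I)=I'$. The maximal tori of $\Gamma'$ are conjugate \cite[11.3]{Bo}. After composing $\phi$ with an element of $\Gamma'$, we may thus assume that $\phi T\phi^{-1}=T'$.

By Lemma~\ref{L.weights}, $W$ is the sum of the weight spaces of dimension at least two. Hence $\phi(W)=W'$, and $\phi$ matches the weight lines. This gives a bijection $\pi$ from $(E-N)\cup\{*\}$ to $(E'-N')\cup\{*\}$ such that
\begin{equation}\label{match}
\phi(I_J)=I'_{\pi(J)}\qquad\text{for all }J,
\end{equation}
with the convention $I_{J\cup\{*\}}=I_J$. If $\pi(*)\neq*$, then adding either $\pi(*)$ or $*$ to a set never changes its ideal. We may then compose $\pi$ with their transposition without affecting~\eqref{match}. So we can assume that $\pi$ maps $E-N$ to $E'-N'$. By Proposition~\ref{P.ideals}(b), it is an isomorphism from $\shod(G,\ell)$ to $\shod(G',\ell')$.

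Both graphs have $\dim W+1$ arms. If there is only one, we are done. Suppose that there are more. Then every cycle has at least two arms, so $W_{C_1}\subset W_{C_2}$ only if $C_1=C_2$.

Say that $J\subset E-N$ has {\it type} $U$, for a subspace $U\subset W$, if $J$ is minimal among the sets not in $\shod(G,\ell)$, and $I_J$ is generated by the top exterior power of $U$. By~\eqref{match}, the maps $\pi$ and $\phi$ respect types. If $J$ has type $U$, then $J\cup N$ is long in some cycle $C$, and $J\subset C$ by minimality. Moreover $\omega_C\in I_J$, so that $U\subset W_C$. Conversely, if $J\subset C$ and $J\cup N$ is critical for $C$, then $J$ has type $W_C$ by Proposition~\ref{P.ideals}(c). Such a set exists for every cycle, by Lemma~\ref{L.critical}.

It follows that the maximal types are exactly the subspaces $W_C$, and that a set of type $W_C$ lies in $C$. In particular, $\phi$ induces a bijection between the cycles of $G$ and those of $G'$.

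For $i\in E-N$, let $\calc(i)$ be the set of cycles $C$ such that $i$ belongs to a set of type $W_C$. The bijection of cycles sends $\calc(i)$ to $\calc(\pi(i))$. For an arm $a$, let $\calc(a)$ be the set of all cycles through $a$. If $i\in a$, then $\calc(i)\subset\calc(a)$, with equality for $i=m_a$ by Lemma~\ref{L.critical}. No set $\calc(a)$ is contained in another one. So the $\calc(a)$ are exactly the maximal members of the family $\{\calc(i)\}$. We obtain a bijection $a\mapsto a'$ of the arms which respects their incidence with the cycles. This is a $2$-isomorphism of the skeletons.
\end{proof}

The last paragraph also shows that, when there are several arms,
\begin{equation}\label{arms}
i\in a\ \text{ and }\ \calc(i)=\calc(a)\quad\Longrightarrow\quad\pi(i)\in a'.
\end{equation}

\begin{Lemma}\label{L.ruler}
Let $(G,\ell)$ be graduated. Let $C$ be a cycle, $a\subset C$ an arm, and $i\in a-n_a$. There is a set $J\subset C-N$ containing $i$ such that $J\cup N$ is critical for $C$, has excess at most $2$ in $C$, and omits at least $M$ unit bars of $a$.
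\end{Lemma}

\begin{proof}
We build $L\subset C$, treating the arms in cyclic order. In each arm, put the pivot into $L$, and also $i$ if it is there. Put each remaining bar of length greater than $1$ either into $L$ or into its complement, whichever is lighter so far in this arm. The excess in the bars just placed lies in $[-M,2M]$.

At least $8M-2$ unit bars of the arm remain. Distribute them so that the total excess in the arms treated so far lies in $(0,2]$. They must supply an excess between $-2M-2$ and $M+2$. This is possible, and leaves at least $(7M-4)/2\geq M$ of them outside $L$.

By Lemma~\ref{L.runs}, $L\cup N$ is long only in $C$. Removing any bar lowers the excess by at least $2$. So $J=L-N$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that the rings are isomorphic, and let $\pi$ be as above. If there are several arms, Lemma~\ref{L.ruler} shows that $\calc(i)=\calc(a)$ for all $i\in a-n_a$. By~\eqref{arms}, $\pi$ then maps $a-n_a$ onto $a'-n_{a'}$. This is also true if there is only one arm. Sending pivots to pivots, we get a $2$-isomorphism. We may therefore regard $\ell$ and $\ell'$ as two length-vectors on $G$, with the same pivots and the same complex $\shod$.

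Let $i,j\in a-n_a$ satisfy $\ell_i<\ell_j$ and $\ell'_i>\ell'_j$. Replacing $j$ by $i$ keeps a set in $\shod$, as one sees using $\ell$. So does replacing $i$ by $j$, as one sees using $\ell'$. Thus the transposition of $i$ and $j$ preserves $\shod$, and we may compose $\pi$ with it. After finitely many such steps, each set $a-n_a$ has an ordering along which both $\ell$ and $\ell'$ are non-decreasing.

Let $i\in a-n_a$ and $k=\lceil\ell'_i\rceil$. We claim that $k>\ell_i-1$. If not, then $k\leq M$ and $k\leq M'+1$. The first $k$ bars of $a-n_a$ therefore have length $1$ for both $\ell$ and $\ell'$, whereas $\ell_i\geq2$. Take the set $J$ which Lemma~\ref{L.ruler} gives for $\ell$, for the bar $i$ and for a cycle through $a$. After permuting the bars of $a-n_a$ of $\ell$-length $1$, we may assume that $J$ omits these $k$ bars.

Replace $i$ in $J$ by these $k$ bars. For $\ell$, the excess in every cycle through $a$ drops by at least $2$, so the new set belongs to $\shod$. For $\ell'$, no excess drops, so the new set does not belong to $\shod$. This contradiction proves the claim.

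It follows that $\ell_i<\ell'_i+2$, and that $\ell_i\leq\ell'_i$ if the lengths are integers. The same holds with $\ell$ and $\ell'$ exchanged. It also holds for the pivots, since the length of $n_a$ is the greatest length in $a-n_a$. This proves the first assertion and the implication (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(a) was noted in the introduction, and (a)$\Rightarrow$(b) is clear.
\end{proof}

\section{Comments}\label{S.comment}

\begin{ccote}\label{C.hyp}\rm
Theorem~A fails without a hypothesis on the arms. Three equilateral triangles can be glued along one common bar, or in a strip. The first linkage has four arms and the second has five. For $d=2$, both configuration spaces consist of eight circles. We have not tried to optimise the constant $8$ in the definition of flexibility.
\end{ccote}

\begin{ccote}\label{C.open}\rm
When there are several cycles, $\shod$ only records inequalities in which all the pivots of a cycle lie on the same side. We do not claim that the skeleton and $\shod$ determine the configuration space. Whether the full cohomology ring determines the diffeomorphism type of a flexible linkage with generic real lengths is left open, even for series-parallel graphs. Our proof uses only the subring generated in degree $d-1$.
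\end{ccote}

\begin{ccote}\rm
The relations $\partial X_L$ of Proposition~\ref{P.ideals} have the same form as those of the Orlik--Solomon algebra \cite{OS}, with long subsets of cycles in place of circuits. The sets which are long in no cycle are the weighted form of Frank's joins \cite{Fr}. Case (a) of Lemma~\ref{L.close} gives them a mechanical meaning: their bars can be pointed in arbitrary directions once all other bars are made into cables.
\end{ccote}

\begin{ccote}\rm
Theorem~\ref{T.betti} also covers telescopic bars. A bar whose length ranges over $[r,r']$, with $r>0$, is given the triple $((0,r'),(1,-r),0)$, and the proof is unchanged. On the other hand, Theorem~C is false over $\mathbb Q$. A non-degenerate triangle gives the Stiefel manifold $V_2(\bbr^d)$, whose total rational Betti number depends on the parity of $d$.
\end{ccote}

\begin{ccote}\rm
The graphs of Theorem~C are those of treewidth at most $2$. It would be interesting to know whether, for a graph of treewidth $k$, the total Betti number of $\cale_d(G,\ell)$ is the same for all $d\geq k$.
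\end{ccote}

\end{document}
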